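\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\tY}{{\tilde Y}}
\newcommand{\tm}{{\tilde m}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fpb}{\overline{\FF}_p}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
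\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Mazur's principle for U(2,1) via a congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Helm gave two criteria under which a mod $l$ Galois representation in the
cohomology of a $U(2,1)$ Shimura variety, with parahoric level at a split
prime, also occurs for a larger parahoric subgroup. We give a short proof of
both, under his hypotheses. If the level cannot be lowered, Frobenius
satisfies a relation of low degree on the cohomology of the special fiber.
This relation and its dual give two lists of possible Frobenius eigenvalues,
and the theorems follow on comparing the lists.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The model for the results of this paper is the following level-lowering
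theorem for modular curves.

\begin{theorem}[Mazur; see \cite{Ri}, Theorem 6.1]
Let $l$ be an odd prime, and let $\rb$ be the mod $l$ representation attached
to a weight two eigenform on $\Gamma_0(Mp)$, where the prime $p$ does not
divide $M$. Assume that:
\begin{itemize}
\item $p$ is congruent to neither $0$ nor $1$ modulo $l$, and
\item $\rb$ is absolutely irreducible, and inertia at $p$ acts trivially on it.
\end{itemize}
Then some eigenform on $\Gamma_0(M)$ also gives rise to $\rb$.
\end{theorem}

Helm found two analogues for compact $U(2,1)$ Shimura varieties at a split
prime $\pp$ of norm $q$ (\cite{He}, Theorems 5.6 and 5.7). They concern an
absolutely irreducible $\rb$ whose part of the cohomology is torsion-free and
lies in the middle degree. The first passes from the parahoric subgroup of
type $(1,2)$ to the maximal compact subgroup, when $\rb$ is unramified at
$\pp$ with distinct Frobenius eigenvalues. The second passes from the Iwahori
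subgroup to type $(1,2)$, when the monodromy operator has square zero and
$l \nmid q^2-1$. They are Theorems~\ref{thm:main1} and~\ref{thm:main2} below.

The argument of \cite{He} has three stages. The components of the special
fibers, and the branching of the maps between them, are determined by
Dieudonn\'e theory. This is used to make the weight spectral sequence
degenerate integrally. Finally, the resulting filtration is compared with a
Galois representation over the Hecke algebra, by means of local-global
compatibility at $\pp$, including the theorem of Taylor and Yoshida \cite{TY}
on monodromy. Boyer later obtained versions in every rank $n$. One of them
\cite{B1} uses the weight spectral sequence and allows the level to grow at an
auxiliary place. The other \cite{B2} uses filtrations of the perverse sheaf of
nearby cycles, under hypotheses that include $[F(\zeta_l):F]>n$, where $F$ is
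the base field. Fu \cite{Fu} treats inert primes.

Our proof omits all three stages. Here is the first theorem in outline. We
compute one Hecke correspondence at $\pp$ on the points of the special fiber,
using the fact that an inseparable isogeny of one-dimensional groups factors
through Frobenius. If the level cannot be lowered, it follows that Frobenius
satisfies a \emph{quadratic} equation, with roots $\alpha$ and $\beta$ say, on
the relevant cohomology of the special fiber. The localization sequence and
duality then confine the Frobenius eigenvalues on the inertia invariants and
coinvariants of $\rb$ to the respective lists
$$\alpha,\ \beta,\ q\beta \qquad\text{and}\qquad q\alpha,\ \beta,\ q^{-1}\beta.$$
If $\rb$ is unramified with three distinct eigenvalues, the two lists must
agree. Taking products gives $q=1$ modulo $l$, and then the eigenvalues are
not distinct. The second theorem is proved in the same way, with lists of
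length one.

The idea of replacing vanishing cycles by purity on a regular model is due to
Fujiwara \cite{Fj2}, who used it for Shimura curves and suggested that
Gabber's purity theorem might serve in higher dimension. Our quadratic
equation generalizes the classical formula for Frobenius on the toric part of
the Jacobian (\cite{Ri}, section 3). It is also a relative of the
Eichler--Shimura relations of \cite{We} and \cite{DHKZ}, which for our group
are cubic.

We use no result proved in \cite{He}. Apart from general theorems of \'etale
cohomology, we quote only the two inputs from which that paper also starts:
the semistable models (Theorem~\ref{thm:models}) and the Galois
representations (Theorem~\ref{thm:galois}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unitary Shimura varieties} \label{sec:basic}

We work in the setting of \cite{He}, with $n=3$. Let $F=EF^+$, where $E$ is
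imaginary quadratic and $F^+$ is totally real. Let $D$ be a central division
algebra of dimension $9$ over $F$ with a positive involution of the second
kind. Let $G$ be the similitude group of a rank one $D$-module with a
compatible alternating form, of signature $(1,2)$ at one real place of $F^+$
and $(0,3)$ at the others.

Let $p$ be a prime that splits as $vv^c$ in $E$, is unramified in $F^+$, and
above which $D$ is split. Then
$$G(\QQ_p) \cong \QQ_p^{\times} \times \prod_{\pp' \mid v} \GL_3(F_{\pp'}).$$
Fix $\pp \mid v$, let $\OO$ be the ring of integers of $F_\pp$, and let
$\FF_q=\OO/p\OO$. We write $R$ for the strict henselization of $\OO$, $K$ for
its fraction field, and $I=\gal(\Kb/K)$ for the inertia group. Throughout, $l$
is a prime different from $p$, and $k=\overline{\FF}_l$. Cohomology is
\'etale, with coefficients in $k$ unless others are shown.

Fix a sufficiently small level subgroup
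$U=U^p \times \ZZ_p^{\times} \times \prod U_{\pp'}$, with
$U_{\pp'} \subset \GL_3(\OO_{F,\pp'})$ and $U_\pp=\GL_3(\OO)$. Define
$U_{1,2}$, $U_{2,1}$ and $U_{1,1,1}$ by requiring the component at $\pp$ to be
block upper triangular modulo $p$, with blocks of the indicated sizes. The
first two are conjugate, so we need only consider one of them.

The Shimura variety of level $U$ has a smooth projective model $X_U$ over
$\OO$, of relative dimension two (\cite{HT}, III.4). A point $x$ of $X_U$ is
an abelian scheme $A$, up to prime-to-$p$ isogeny, with an action of an order
of $D$, a prime-to-$p$ polarization $\lambda$, and level structures away from
$\pp$. By Morita equivalence $A[\pp^{\infty}]=\CG_x^3$. Here $\CG_x$ is a
$p$-divisible $\OO$-module of height $3$ and dimension $1$, and $\OO$ acts on
its Lie algebra through the structure map.

Let $\CG_x \to \CG'$ be an isogeny of degree $q^j$ between such modules, whose
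kernel $C$ is killed by $p$. Divide $A$ by the sum of $C^3$ and the annihilator
of $C^3$ in the $v^c$-part of $A[q^j]$. Give the quotient the polarization
that pulls back to $q^j\lambda$, and transport the level structures. The
result is a point $x'$ of $X_U$ with $\CG_{x'}=\CG'$, and we call the isogeny
an \emph{arrow} $x \to x'$. The construction is compatible with composition.
For $C=\CG_x[p]$ it gives an arrow $x \to Sx$, where the automorphism $S$ of
$X_U$ is the action of a central element of $G(\QQ_p)$.

The models $X$ and $\tX$ of levels $U_{1,2}$ and $U_{1,1,1}$ classify
factorizations of this arrow:
\begin{align*}
X &: \quad x_0 \to x_1 \to Sx_0, && \text{with degrees } q,\ q^2;\\
\tX &: \quad x_0 \to x_1 \to x_2 \to Sx_0, && \text{with degrees } q,\ q,\ q.
\end{align*}
A point of $X$ is determined by either of its arrows, and we usually name it
by the first. Let $\pi_0,\pi_1: X \to X_U$ send it to $x_0$ and $x_1$, and let
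$f:\tX \to X$ forget $x_2$. The automorphism $S$ acts on all three schemes and
commutes with these maps. On $\tX$ it is the cube of the shift
$$w(x_0 \to x_1 \to x_2 \to Sx_0) = (x_1 \to x_2 \to Sx_0 \to Sx_1).$$
All of these maps commute with the prime-to-$p$ Hecke correspondences, which
are finite \'etale. On the generic fibers they are defined over $F$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of unitary Shimura varieties} \label{sec:reduction}

Let $Y_U$, $Y$ and $\tY$ be the fibers of $X_U$, $X$ and $\tX$ over $\Fpb$.
Call an arrow \emph{inseparable} if it is zero on Lie algebras. Let
$Y_j \subset Y$ (for $j=0,1$) and $\tY_j \subset \tY$ (for $j=0,1,2$) be the
closed loci where the arrow leaving $x_j$ is inseparable. Put
$Z=Y_0 \cap Y_1$ and $\Sigma=\tY_0 \cap \tY_1 \cap \tY_2$.

\begin{theorem}[\cite{RZ1}, Chapters 3 and 6; \cite{Go}, section 4]
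\label{thm:models}
The schemes $X$ and $\tX$ are regular, and proper and flat over $\OO$. The
$Y_j$ are smooth surfaces that cross normally and have union $Y$. The same
holds for the $\tY_j$ in $\tY$. In particular $Z$ is a smooth curve and
$\Sigma$ is finite.
\end{theorem}

This is the Drinfeld case of the theory of local models, and no connectedness
is asserted. For $\tX$ see also \cite{TY}, section 3. For $X$ the local model
classifies pairs of lines carried into each other by $\diag(p,1,1)$ and
$\diag(1,p,p)$. Generators of such lines have the form $(t_1a,b,c)$ and
$(a,t_0b,t_0c)$, where $t_0,t_1$ are the induced maps on the lines, and the
only equation is $t_0t_1=p$.

Over an algebraically closed field, $\CG_x[p]$ has finitely many subgroup
schemes. So $f$, $\pi_0$ and $\pi_1$ are finite, and by regularity they are
flat. Counting on the generic fiber shows that $f$ has degree $q+1$.

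We will compute Hecke operators on points, using weighted correspondences in
the style of \cite{SGA}, XVII, 6.2. Let $P$ and $Q$ be separated $R$-schemes
of finite type. A \emph{correspondence} $c$ from $P$ to $Q$ consists of
$R$-morphisms
$$P \xleftarrow{\ a\ } \Gamma \xrightarrow{\ b\ } Q,$$
with $a$ finite, and a map of \'etale sheaves $t:a_*\ZZ \to \ZZ$. It induces
$c^*=t \circ b^*$ on cohomology with any constant coefficients. At a geometric
point $y$ of $P$, the stalk of $t$ assigns an integer $t_z$ to each point $z$
above $y$, and we put $c(y)=\sum_z t_z\,[b(z)]$.

When $a$ is finite flat we take $t$ to be the trace. It commutes with base
change, and $t_z$ is the length of the fiber at $z$. In particular every
morphism is a correspondence. Correspondences are added by disjoint union and
composed by fiber product, and $(c'c)(y)=c'(c(y))$, $(c'c)^*=c^*c'^*$.

\begin{lemma} \label{lemma:points}
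Let $Q_0 \subset Q$ be closed, and suppose that $c(y)$ is supported on $Q_0$
for a dense set of geometric points $y$. Then there is a correspondence $c_0$
from $P$ to $Q_0$, with the same values on points as $c$, such that $c^*$ is
restriction to $Q_0$ followed by $c_0^*$. In particular, correspondences that
agree on a dense set of points agree on cohomology.
\end{lemma}

\begin{proof}
Replace $\Gamma$ by its image $\Gamma'$ in $P \times_R Q$, and $t$ by its
composite with $a'_*\ZZ \to a_*\ZZ$, where $a':\Gamma' \to P$ is the
projection. This changes neither $c^*$ nor the cycles $c(y)$. Now $b$ is
injective on each geometric fiber of $a$. Put $\Gamma_0=b^{-1}(Q_0)$. By
hypothesis, the restriction of $t$ to the kernel of the surjection
$a_*\ZZ_{\Gamma} \to a_*\ZZ_{\Gamma_0}$ vanishes on a dense set of stalks. Its
target is a constant sheaf, so it vanishes. Thus $t$ factors through
$a_*\ZZ_{\Gamma_0}$, which defines $c_0$. For the last statement, apply this
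to the difference, with $Q_0$ empty.
\end{proof}

Let $T$ be the correspondence $X \xleftarrow{f} \tX \xrightarrow{fw} X$, and
let $T^t$ be its transpose, obtained by exchanging the two maps. Thus $T$
sends $(x_0 \to x_1)$ to the sum of the points $(x_1 \to x_2)$, over all
factorizations $x_1 \to x_2 \to Sx_0$ counted with multiplicity.

\begin{lemma} \label{lemma:transpose}
On $H^*(Y)$ we have $(T^tT)^* = q+\pi_1^*\pi_{1*}$.
\end{lemma}

\begin{proof}
Since $H^*(Y)=H^*(X_R)$ by proper base change, Lemma~\ref{lemma:points} lets
us check this on points of characteristic zero. A point of $X$ with given
$x_1$ is then a plane in $\CG_{x_1}[p] \cong \FF_q^3$, namely the kernel of
$x_1 \to Sx_0$. The correspondence $T^tT$ chooses a line in this plane, and
then a plane containing that line. The original plane is obtained $q+1$ times,
and every other plane once.
\end{proof}

We now work over $\Fpb$. Let $\phi$ denote the $q$-power Frobenius
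endomorphism of the varieties above, all of which are defined over $\FF_q$. The
$q$-Frobenius isogeny of $A$ pulls $\lambda^{(q)}$ back to $q\lambda$ and
respects level structures. It therefore defines an arrow $\Fr: x \to \phi x$
of degree $q$. On $\Fpb$-points we have the following dichotomy:
\begin{equation} \label{eq:dichotomy}
\text{an arrow is either \'etale, or is inseparable and factors through } \Fr.
\end{equation}
Indeed, the \'etale part of its kernel is an $\FF_q$-vector space, so the
order of the connected part is a power of $q$; and a finite subgroup of a
one-dimensional formal group is determined by its order.

In particular the section $\sigma(x)=(x \xrightarrow{\Fr} \phi x)$ of
$\pi_0: Y \to Y_U$ identifies $Y_U$ with $Y_0$. Define a correspondence on $Y$
by
$$u = T-\sigma\pi_1.$$
The next proposition is the congruence relation on which the proof rests.

\begin{proposition} \label{prop:congruence}
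There is a permutation $\tau$ of $Y_1(\Fpb)$, with $\tau^2=\phi^{-1}S$, such
that:
\begin{enumerate}
\item $u(y)=q[\tau y]$ for every $y \in Y_1(\Fpb)$;
\item $(u+\phi)(y)$ is supported on $Y_1$ for every $y \in Y(\Fpb)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y=(x_0 \to x_1)$ lie on $Y_1$. By (\ref{eq:dichotomy}) the arrow
$x_1 \to Sx_0$ equals $b \circ \Fr$ for a unique arrow $b$ of degree $q$. As
Frobenius commutes with homomorphisms, we get two factorizations
$$x_1 \xrightarrow{\ \Fr\ } \phi x_1 \xrightarrow{\ b\ } Sx_0,
\qquad\qquad
x_1 \xrightarrow{\ \phi^{-1}(b)\ } \phi^{-1}Sx_0 \xrightarrow{\ \Fr\ } Sx_0.$$
There are no others, because one of the two steps must be inseparable. Define
$\tau y$ to be the point $\phi^{-1}(b)=(x_1 \to \phi^{-1}Sx_0)$ of $Y$. Its
second arrow is the composite
$$\phi^{-1}Sx_0 \xrightarrow{\ \Fr\ } Sx_0 \longrightarrow Sx_1.$$
Hence $\tau y$ lies on $Y_1$, and $\tau^2y=\phi^{-1}(Sx_0 \to Sx_1)=\phi^{-1}Sy$.
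In particular $\tau$ is bijective.

The fiber $f^{-1}(y)$ has length $q+1$. If $b$ is inseparable, the two
factorizations coincide. If $b$ is \'etale they are distinct, and the first is
a reduced point of the fiber. To see this, let $C$ be the kernel of
$x_1 \to Sx_0$. The first factorization is given by the identity component
$C^0$. A flat deformation of $C^0$ inside $C \otimes \Fpb[\epsilon]$ is
connected, so it lies in $C^0 \otimes \Fpb[\epsilon]$, and it equals this
group because both have order $q$. In either case we obtain
$$T(y)=[\sigma(x_1)]+q[\tau y].$$
This proves (1), and also (2) for points of $Y_1$.

Now suppose that $y$ is not on $Y_1$. Then $y=\sigma(x_0)$, so
$\sigma\pi_1(y)=\phi y$ and $(u+\phi)(y)=T(y)$. The arrow $x_1 \to Sx_0$ is
\'etale, and hence so is every arrow $x_1 \to x_2$ occurring in $T(y)$. These
points are not on $Y_0$, so they are on $Y_1$.
\end{proof}

\begin{corollary} \label{cor:congruence}
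Let $J$ be the kernel of the restriction map $H^*(Y) \to H^*(Y_1)$.
\begin{enumerate}
\item $(\phi u^2-q^2S)^*$ maps $H^*(Y)$ into $J$, and $(u+\phi)^*$ kills $J$.
\item The restriction map $H^0(Y) \to H^0(Y_1)$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
The correspondence $\phi u^2-q^2S$ vanishes on the points of $Y_1$, and
$u+\phi$ takes its values on $Y_1$. So (1) follows from
Lemma~\ref{lemma:points}.

The same lemma makes $u+\phi$ a correspondence from $Y$ to $Y_1$. The resulting
composite
$$H^0(Y_1,\QQ) \longrightarrow H^0(Y,\QQ) \longrightarrow H^0(Y_1,\QQ)$$
sends a locally constant function $h$ to $q\,h \circ \tau+h \circ \phi$. If
this is zero, then $q\max|h|=\max|h|$, so $h=0$. The composite is therefore
bijective, and the second map is surjective. This means that distinct
connected components of $Y_1$ lie in distinct connected components of $Y$,
which gives (2).
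\end{proof}

From now on we drop the stars. On the cohomology of a special fiber, $\phi$ is
the action of the geometric Frobenius element, and we use the same letter for
this element on any unramified Galois module. It acts on $k(-1)$ by $q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Galois representations} \label{sec:representations}

Let $\TT$ be the abstract spherical Hecke algebra over $\ZZ_l$ at the primes
other than $p$ that split in $E$, are unramified in $F$, and do not divide the
level of $U$. If $U'$ is one of our level subgroups, with Shimura variety
$X_{U'}$, let $\TT_{U'}$ be the image of $\TT$ in the endomorphisms of
$H^2(X_{U',\Fb},\QQ_l)$. We regard its maximal ideals $m$ as ideals of $\TT$,
and fix an embedding $\TT/m \to k$ for each of them.

\begin{theorem}[\cite{HT}, VI.2 and VII.1; see \cite{TY}, section 2]
\label{thm:galois}
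To each system $\tm$ of eigenvalues of $\TT$ on
$H^2(X_{U',\Fb},\overline{\QQ}_l)$ is attached a semisimple three-dimensional
representation $\rho_\tm$ of $\gal(\Fb/F)$, whose Frobenius polynomials at
almost all split places are the Hecke polynomials of $\tm$. If $\rho_\tm$ is
irreducible, the semisimplification of the $\tm$-eigenspace is a sum of copies
of $\rho_\tm$.
\end{theorem}

The semisimplified reduction of $\rho_\tm$ depends only on the reduction $m$
of $\tm$, and is denoted $\rb_m$. One says that $\rb_m$ \emph{arises from
level} $U'$ if it is the reduction of some $\rho_\tm$ of that level. This is
so whenever $H^2(X_{U',\Fb},\QQ_l)_m \neq 0$.

\begin{definition}[\cite{He}]
A maximal ideal $m$ of $\TT_{U'}$ is \emph{not pseudo-Eisenstein} if
$H^i(X_{U',\Fb},\ZZ_l)_m$ is zero for $i \neq 2$ and torsion-free for $i=2$.
\end{definition}

By universal coefficients and Nakayama's lemma, these two conditions on
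integral cohomology are together equivalent to the vanishing of
$H^i(X_{U',\Fb})_m$ for $i \neq 2$. When they hold, $H^2(X_{U',\Fb})_m$ is the
reduction of a lattice in $H^2(X_{U',\Fb},\overline{\QQ}_l)_m$. The
Brauer--Nesbitt theorem and Theorem~\ref{thm:galois} therefore give:

\begin{corollary} \label{cor:constituents}
Let $m$ be a maximal ideal of $\TT_{U'}$ that is not pseudo-Eisenstein, with
$\rb_m$ absolutely irreducible. Then the generalized eigenspace of
$\TT \to \TT/m \to k$ in $H^2(X_{U',\Fb})$ is nonzero, and all of its
Jordan--H\"older constituents under $\gal(\Fb/F)$ are isomorphic to $\rb_m$.
\end{corollary}

Transposition of Hecke correspondences is an involution of $\TT$. Let $m^t$ be
the image of $m$. Once $m$ is fixed, we write $\HH^i(W)$ for the direct summand
of $H^i(W)$ supported on $\{m,m^t\}$, for any of our schemes $W$. With this
convention Poincar\'e duality makes $\HH^i(W)$ dual to $\HH^{2d-i}(W)$ when
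$W$ is smooth and proper of dimension $d$ over an algebraically closed field.
In particular, if $m$ is not pseudo-Eisenstein at level $U'$, then
$\HH^i(X_{U',\Fb})=0$ for $i \neq 2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The localization sequence} \label{sec:localization}

Let $(\CX,\CY)$ be either $(X,Y)$ or $(\tX,\tY)$. By the \emph{operators at}
$\pp$ we mean $T$ and $S$ in the first case, and $w$ in the second. They
commute with each other, with $\TT$, and with the Galois action. The
transposes of $S$ and $w$ are their inverses.

We will use Gabber's purity theorem \cite{Fj1}: if $\iota$ is a closed
immersion of pure codimension $c$ between regular noetherian schemes on which
$l$ is invertible, then $\iota^!k \cong k(-c)[-2c]$. For curves, compare the
following proposition with \cite{Fj2}, section 3.

\begin{proposition} \label{prop:sequences}
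There are exact sequences
\begin{gather}
\cdots \to H^{6-i}(\CY)^{\vee}(-3) \to H^i(\CY) \to H^i(\CX_K) \to
H^{5-i}(\CY)^{\vee}(-3) \to \cdots, \label{eq:localization}\\
0 \to H^{i-1}(\CX_{\Kb})_I(-1) \to H^i(\CX_K) \to H^i(\CX_{\Kb})^I \to 0.
\label{eq:inertia}
\end{gather}
They are equivariant for $\phi$, for $\TT$, and for the operators at $\pp$.
On a dual space, a Hecke correspondence acts by the dual of its transpose.
\end{proposition}

\begin{proof}
The sequence (\ref{eq:inertia}) comes from Hochschild--Serre, since $I$ is an
extension of $\ZZ_l(1)$ by a group of order prime to $l$.

Let $h$ be the structure map of $\CX_R$. Embedding $\CX_R$ locally in a smooth
$R$-scheme, we see from purity that $h^!k[-4]$ is a local system. On the
generic fiber it is canonically $k(2)$, and so it is $k(2)$ everywhere, as
$\CX_R$ is normal. Let $\iota$ be the inclusion of $\CY$ and $h_s$ its
structure map. Purity for the closed point of $R$ now gives
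$\iota^!k = h_s^!k(-3)[-6]$. By duality on the proper scheme $\CY$,
$$H^i_{\CY}(\CX_R)=H^{6-i}(\CY)^{\vee}(-3).$$
Since $H^i(\CX_R)=H^i(\CY)$, the long exact sequence of cohomology with
supports in $\CY$ becomes (\ref{eq:localization}).

Our Hecke correspondences are built from finite flat maps $g$ between regular
models, \'etale on the generic fibers. For such $g$, the adjunction map
$k \to g_*k$ and the trace $g_*k \to k$ are dual to each other. This is true on
the generic fiber, and maps between these sheaves are determined there. So the
displayed isomorphism exchanges $g^*$ and $g_*$, which proves the last
assertion.
\end{proof}

\begin{corollary} \label{cor:lists}
Let $m$ satisfy the hypotheses of Corollary~\ref{cor:constituents} at the level
of $\CX$, and let $V$ be the space of $\rb_m$ over $k$. There is a system
$\theta$ of eigenvalues for the operators at $\pp$ such that:
\begin{enumerate}
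\item each eigenvalue of $\phi$ on $V^I$ occurs in the generalized
$\theta$-eigenspace of $\HH^2(\CY)$ or of $\HH^3(\CY)^{\vee}(-3)$;
\item each eigenvalue of $\phi$ on $V_I$ occurs in the generalized
$\theta$-eigenspace of $\HH^2(\CY)^{\vee}(-2)$ or of $\HH^3(\CY)(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Inside the space of Corollary~\ref{cor:constituents}, choose a nonzero
generalized eigenspace $M$ for the operators at $\pp$, with eigenvalues
$\theta$. It is a Galois-stable direct summand of $\HH^2(\CX_{\Kb})$, all of
whose constituents are $V$. Hence $V$ is both a submodule and a quotient of
$M$, so that $V^I$ embeds in $M^I$ and $V_I$ is a quotient of $M_I$. By
(\ref{eq:inertia}), $M^I$ is a quotient of the $\theta$-part of
$\HH^2(\CX_K)$, and $M_I$ embeds in the $\theta$-part of $\HH^3(\CX_K)(1)$.
Now apply (\ref{eq:localization}) with $i=2$ and $i=3$.
\end{proof}

We can now state Helm's theorems. By semistability, $I$ acts on $V$
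unipotently through $\ZZ_l(1)$ (see \cite{RZ2}), and the monodromy operator
$N$ is the logarithm of a generator. It is only needed in the second theorem,
whose hypotheses force $l \geq 5$. All that we use about it is that
$V^I=\ker N$ and $V_I=\coker N$.

\begin{theorem} \label{thm:main1}
Suppose that the maximal ideal $m$ of $\TT_{U_{1,2}}=\TT_{U_{2,1}}$ is not
pseudo-Eisenstein and that $\rb_m$ is absolutely irreducible. If $\rb_m$ is
unramified at $\pp$ and the three eigenvalues of $\rb_m(\Frob_\pp)$ are
distinct, then $\rb_m$ arises from level $U$.
\end{theorem}

\begin{theorem} \label{thm:main2}
Suppose that the maximal ideal $m$ of $\TT_{U_{1,1,1}}$ is not
pseudo-Eisenstein and that $\rb_m$ is absolutely irreducible. If $N^2=0$ on
$\rb_m$ and $l \nmid q^2-1$, then $\rb_m$ arises from the levels $U_{1,2}$ and
$U_{2,1}$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
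\section{Proof of the main theorems} \label{sec:proof}

Both proofs are by contradiction, and both use the following proposition.

\begin{proposition} \label{prop:new}
Let $m$ be a maximal ideal of $\TT_{U_{1,2}}$ or $\TT_{U_{1,1,1}}$. Suppose that
$\HH^i(X_{\Kb})=0$ for $i \neq 2$, and that $H^2(X_{U,\Fb},\QQ_l)_m=0$. Then:
\begin{enumerate}
\item There is an exact sequence
\begin{equation} \label{eq:mv}
\cdots \to \HH^i(Y) \to \HH^i(Y_1) \to \HH^i(Z) \to \HH^{i+1}(Y) \to \cdots.
\end{equation}
\item $\HH^i(Y)=0$ for $i \neq 2,3$, and $\HH^i(Z)=0$ for $i \neq 1$.
\item $T$ is invertible on $\HH^*(Y)$ and on its dual. If we put $\alpha=-T$
and $\beta=q^2ST^{-2}$, the following relations hold:
\begin{align*}
(\phi-\alpha)(\phi-\beta)&=0 \ \text{ on } \HH^2(Y), &
\phi&=\beta \ \text{ on } \HH^3(Y),\\
(\phi-q\alpha)(\phi-\beta)&=0 \ \text{ on } \HH^2(Y)^{\vee}(-2), &
\phi&=q\beta \ \text{ on } \HH^3(Y)^{\vee}(-3).
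\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $i \leq 1$. Then $\HH^i(X_K)=0$ by (\ref{eq:inertia}), and
$H^{6-i}(Y)=0$ because $Y$ is a surface. So $\HH^i(Y)=0$ by
(\ref{eq:localization}). The section $\sigma$ makes $\HH^i(Y_U)$ a direct
summand of $\HH^i(Y)$, so it too is zero. By Poincar\'e duality,
$\HH^*(Y_U)$ is concentrated in degree two. By good reduction it equals
$\HH^*(X_{U,\Fb})$, so its $m$-part is the reduction of a lattice in
$H^2(X_{U,\Fb},\overline{\QQ}_l)_m=0$. Its $m^t$-part vanishes by duality.
Thus
$$\HH^*(Y_0)=\HH^*(Y_U)=0,$$
and (\ref{eq:mv}) is the Mayer--Vietoris sequence of $Y=Y_0 \cup Y_1$.

(2) We have seen that $\HH^0(Y)=\HH^1(Y)=0$.
Corollary~\ref{cor:congruence}(2) gives $\HH^0(Y_1)=0$, and then (\ref{eq:mv})
gives $\HH^0(Z)=0$. By Poincar\'e duality $\HH^4(Y_1)=0$ and $\HH^2(Z)=0$.
Finally $\HH^4(Y)=0$ by (\ref{eq:mv}).

(3) Any operator that factors through the cohomology of $Y_U$, compatibly with
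$\TT$, vanishes on $\HH^*(Y)$. On this space we therefore have $u=T$, and
$T^t=qT^{-1}$ by Lemma~\ref{lemma:transpose}. The relation on $\HH^2(Y)$ is
now Corollary~\ref{cor:congruence}(1). So is the relation on $\HH^3(Y)$: since
$\HH^2(Z)=0$, this space injects into $\HH^3(Y_1)$, and so meets $J$ trivially.

On $\HH^i(Y)^{\vee}(-r)$, the operators $\phi$, $T$ and $S$ are the duals of
$q^r\phi^{-1}$, $qT^{-1}$ and $S^{-1}$. Hence $\alpha$ and $\beta$ are the duals
of $q\alpha^{-1}$ and $q^2\beta^{-1}$. Up to invertible factors, dualizing
therefore turns $\phi-\alpha$ into $\phi-q^{r-1}\alpha$, and $\phi-\beta$ into
$\phi-q^{r-2}\beta$. This gives the other two relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Suppose that $\rb_m$ does not arise from level $U$. Then
Proposition~\ref{prop:new} applies. Choose $\theta$ as in
Corollary~\ref{cor:lists}, for $\CX=X$. Since $V^I \neq 0$, the system
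$\theta$ occurs in a space on which $T$ is invertible. So $\alpha$ and $\beta$
have values in $k^{\times}$ under $\theta$, which we denote by the same
letters.

As $V$ is unramified, $V=V^I=V_I$. By Corollary~\ref{cor:lists} and
Proposition~\ref{prop:new}(3), every eigenvalue of $\phi$ on $V$ belongs to both
of the lists
$$\alpha,\ \beta,\ q\beta \qquad\text{and}\qquad q\alpha,\ \beta,\ q^{-1}\beta.$$
There are three distinct eigenvalues, so each list enumerates them without
repetition. Computing $\det(\phi \mid V)$ from each list gives
$q\alpha\beta^2=\alpha\beta^2$. Thus $q=1$ in $k$, and the first list has the
repetition $\beta=q\beta$. This is a contradiction.
\end{proof}

\begin{remark}
We did not need to show that $\HH^3(Y)$ vanishes, only to know how Frobenius
acts on it. In \cite{He} the corresponding step is the vanishing of certain
Gysin maps (Lemma 6.1 of that paper), which is argued by studying
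$\pi_0: Y_1 \to Y_U$ near the generic points of $Z$. The preimage of
$\pi_0(Z)$ in $Y_1$ contains a second curve, on which $x_0 \to x_1$ is
generically \'etale, and we do not see how its contribution is accounted for
there. The proof above is independent of that lemma.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that $\rb_m$ does not arise from level $U_{1,2}$. Then
$H^2(X_{\Fb},\QQ_l)_m$ is zero, and so is its subspace
$H^2(X_{U,\Fb},\QQ_l)_m$. The degree $q+1$ of $f$ is prime to $l$, so
$H^*(X_{\Fb},\ZZ_l)_m$ is a direct summand of $H^*(\tX_{\Fb},\ZZ_l)_m$. It is
therefore torsion-free and concentrated in degree two, and hence zero. Thus
$\HH^*(X_{\Kb})=0$, and Proposition~\ref{prop:new} applies.

We first show that $\HH^*(Y_1)=\HH^*(Z)=0$. By (\ref{eq:inertia}) we have
$\HH^*(X_K)=0$, so (\ref{eq:localization}) gives equivariant isomorphisms
$$\HH^{6-i}(Y)^{\vee}(-3) \cong \HH^i(Y).$$
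For $i=2$ the left side is zero by Proposition~\ref{prop:new}(2). For $i=3$ we
have $\phi=q\beta$ on the left and $\phi=\beta$ on the right; as $q \neq 1$ in
$k$, both sides are zero. Hence $\HH^*(Y)=0$, and (\ref{eq:mv}) gives
$\HH^i(Y_1) \cong \HH^i(Z)$ for all $i$. These groups vanish for $i \neq 1$. They
also vanish for $i=1$, because $\HH^1(Y_1)$ is dual to $\HH^3(Y_1)$.

By (\ref{eq:dichotomy}), $f$ restricts to finite maps $\tY_1 \to Y_1$ and
$\tY_0 \cap \tY_1 \to Z$ that are bijective on $\Fpb$-points. Such maps induce
isomorphisms on cohomology. Since $w$ permutes the $\tY_j$ cyclically, $\HH^*$
vanishes on each $\tY_j$ and on each pairwise intersection. Consider the exact
sequence of sheaves
$$0 \to k_{\tY} \to \bigoplus_{j \in \ZZ/3} k_{\tY_j} \to
\bigoplus_{j \in \ZZ/3} k_{\tY_j \cap \tY_{j+1}} \to k_{\Sigma} \to 0,$$
whose last two maps are $(h_j) \mapsto (h_{j+1}-h_j)$ and the sum. It is
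equivariant for $\TT$, $\phi$ and $w$, and it gives
$$\HH^2(\tY) \cong \HH^0(\Sigma), \qquad \HH^3(\tY)=0.$$
At a point of $\Sigma$ all three arrows are $\Fr$, so $\phi=w$ on $\Sigma$.
Therefore $\phi=w$ on $\HH^2(\tY)$, and $\phi=q^2w$ on $\HH^2(\tY)^{\vee}(-2)$.

Apply Corollary~\ref{cor:lists} to $\tX$, and let $\gamma \in k^{\times}$ be the
eigenvalue of $w$ that it provides. The only eigenvalue of $\phi$ on $V^I$ is
$\gamma$, and the only eigenvalue on $V_I$ is $q^2\gamma$. Since $N^2=0$ and
$\dim V=3$, the kernel of $N$ has dimension at least two and its image has
dimension at most one. So the natural map $V^I \to V_I$ is nonzero. It commutes
with $\phi$, whence $\gamma=q^2\gamma$. This contradicts $l \nmid q^2-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{DHKZ}

\bibitem[B1]{B1} P. Boyer, \emph{Principe de Mazur en dimension sup\'erieure},
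arXiv:1507.02421.

\bibitem[B2]{B2} P. Boyer, \emph{Level lowering: a Mazur principle in higher
dimension}, arXiv:1908.07073.

\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang,
\emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[Fu]{Fu} H. Fu, \emph{Level lowering for $GU(1,2)$}, arXiv:2211.06673.

\bibitem[Fj1]{Fj1} K. Fujiwara, \emph{A proof of the absolute purity conjecture
(after Gabber)}, in Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math.
\textbf{36} (2002), 153--183.

\bibitem[Fj2]{Fj2} K. Fujiwara, \emph{Level optimization in the totally real
case}, arXiv:math/0602586.

\bibitem[Go]{Go} U. G\"ortz, \emph{On the flatness of models of certain Shimura
varieties of PEL-type}, Math. Ann. \textbf{321} (2001), 689--727.

\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of
some simple Shimura varieties}, Ann. of Math. Studies \textbf{151}, Princeton
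University Press, 2001.

\bibitem[He]{He} D. Helm, \emph{Mazur's principle for $U(2,1)$ Shimura
varieties}, arXiv:math/0606731.

\bibitem[RZ1]{RZ1} M. Rapoport and Th. Zink, \emph{Period spaces for
$p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton University
Press, 1996.

\bibitem[RZ2]{RZ2} M. Rapoport and Th. Zink, \emph{\"Uber die lokale
Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende
Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem[Ri]{Ri} K. Ribet, \emph{On modular representations of
$\gal(\overline{\QQ}/\QQ)$ arising from modular forms}, Invent. Math.
\textbf{100} (1990), 431--476.

\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture
Notes in Math. \textbf{305}, Springer, 1973.

\bibitem[TY]{TY} R. Taylor and T. Yoshida, \emph{Compatibility of local and
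global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007),
467--493.

\bibitem[We]{We} T. Wedhorn, \emph{Congruence relations on some Shimura
varieties}, J. Reine Angew. Math. \textbf{524} (2000), 43--71.

\end{thebibliography}

\end{document}
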